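\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\intr}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On locally tame embeddings of solenoids \\ into 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally tame knot is tame, but a locally tame solenoid need not be. We prove that strict achirality restores the implication: if a locally tame solenoid in $S^3$ is fixed pointwise by an orientation reversing homeomorphism, then it is tame.

It follows that a solenoid of type $(w_1,w_2,\dots)$ has a strictly achiral locally tame embedding exactly when almost all $w_n$ are odd. Jiang, Wang, Zheng and Zhou proved this for tame embeddings. The larger class contains every solenoid which is a minimal set of a flow on $S^3$.
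\end{abstract}

\section{Introduction and motivations}

Tameness of a knot can be expressed globally, by asking for a tubular neighborhood, or locally, by asking that each point have a neighborhood in which the knot is straight. The two conditions agree [Bin], [Mo]. For solenoids, Jiang, Wang, Zheng and Zhou [JWZZ] developed the global notion: a solenoid is tame if it is cut out by a nested sequence of braided solid tori. The local notion asks only that the solenoid look everywhere like a Cantor set of parallel lines. This is the notion supplied by dynamics, since a minimal set of a flow comes with flow boxes but not with solid tori. We shall see that for every solenoid it is strictly weaker.

A subset of $S^3$ is strictly achiral if some orientation reversing homeomorphism fixes each of its points. Compact polyhedra with this property are planar [JW]. Solenoids are not planar, and yet [JWZZ, Theorem 4.13] shows that a solenoid of type $(w_1,w_2,\dots)$ has a strictly achiral tame embedding if and only if almost all $w_n$ are odd. The proof of necessity makes the defining tori invariant by JSJ theory and then computes the writhe of the braids between them. A locally tame solenoid need not have such tori.

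\medskip
We show that the symmetry itself produces the tori. {\it Every strictly achiral locally tame solenoid is tame} (Theorem \ref{thm:main}). Consequently {\it the parity criterion holds for all locally tame embeddings} (Theorem \ref{thm:parity}). The symmetry need only be defined near the solenoid, and $S^3$ may be replaced by any oriented 3-manifold. Embeddings which are not locally tame are not treated here.

Work after [JWZZ] has studied the complements of solenoids [CMR], [Hu], intersections of solid tori as attractors [BS], and the knotting of minimal sets of flows [CH]. As far as we know, the chirality theorem had not been extended beyond tame embeddings. Our proof borrows three ideas. The persistence of pseudo-Anosov periodic points under isotopy is classical; see [Bo], and [BH] for isotopies relative to Cantor sets. Treating several such points as one fixed point in a configuration space follows [JZ]. The plan of controlling a profinite symmetry through finite groups of mapping classes is modeled on Pardon's proof of the Hilbert--Smith conjecture in dimension three [P].

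\medskip
The paper has three further sections.

In \S 2 we show that locally tame solenoids are exactly those which sit in a mapping torus of the plane, and we construct ones that are not tame.

In \S 3 we study a homeomorphism of the plane which acts on a Cantor set as an adding machine and commutes, up to isotopy, with an orientation reversing homeomorphism fixing that set. We prove that it permutes nested disks, up to isotopy, and that their numbers are odd.

In \S 4 we deduce the results on chirality.

\medskip
We use [Mo] and [Wa] for 3-manifolds, [FM] and [I] for mapping classes, and [Ji] for fixed point classes. Statements of [JWZZ] are numbered as in its arXiv version.

\section{Locally tame embeddings, Preliminaries}

\subsection{Definitions}

Let $\Sigma$ be a solenoid of type $(w_1,w_2,\dots)$, where $w_n\ge2$, and put $W_n=w_1\cdots w_n$. The compact group $C=\varprojlim\Z/W_n$ is a Cantor set in which $\Z$ is dense, and $\Sigma$ is the mapping torus of the adding machine $x\mapsto x+1$ of $C$. When we write an open subgroup as $mC$, the integer $m$ is its index.

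We regard $C$ as a subset of $\R^2$. Its position does not matter, because a homeomorphism between planar Cantor sets extends to the plane, with either effect on orientation [Mo]. A {\it disk system} is a finite union of disjoint closed disks, each meeting $C$, whose interiors cover $C$. By the Schoenflies theorem, a homeomorphism between neighborhoods of $C$ which everywhere preserves (or everywhere reverses) orientation agrees near $C$ with a homeomorphism of $\R^2$.

Let $f$ be a homeomorphism of $\R^2$, or of a disk, extending the adding machine. Write $T_f$ for its mapping torus, with $(v,1)\sim(f(v),0)$, and $\Sigma_f\subset T_f$ for the mapping torus of $f|_C$. As in [JWZZ], $f$ {\it factors through nested disks} if there are disk systems $U_n$ with $U_{n+1}\subset\intr U_n$ and $\bigcap U_n=C$, such that $f$ permutes the components of each $U_n$ cyclically. By [JWZZ, Theorem 2.11], a solenoid is {\it tame} if and only if it has a neighborhood $N$ with $(N,\Sigma)\cong(T_f,\Sigma_f)$ for a homeomorphism $f$ of a disk which factors through nested disks.

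\begin{defn}\label{defn:lt}
A solenoid $\Sigma$ in an oriented 3-manifold $M$ is {\it locally tame} if each of its points has an open neighborhood $O$ with $(O,O\cap\Sigma)\cong(\R^2\times\R,K\times\R)$ for a Cantor set $K\subset\R^2$.
\end{defn}

Tame solenoids are locally tame. So is any solenoid which is a minimal set of a continuous flow on $M$, because away from rest points such a flow has disks as local sections [Wh], [CO].

\subsection{Straightening a cross-section}

\begin{lem}\label{lem:straight}
Let $L=C\times\R$, and let $e$ be an embedding into $\R^3$ of a neighborhood of $C\times0$, fixing the points of $L$ in its domain. There is a homeomorphism $\Psi$ of $\R^3$, equal to the identity on $L$ and outside any prescribed neighborhood of $C\times0$, such that $\Psi e$ carries a neighborhood of $C\times0$ in $\R^2\times0$ onto another such neighborhood.
\end{lem}

\begin{proof}
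A {\it box} is a set $Q=B\times[-\varepsilon,\varepsilon]$ with $B$ a disk system. The components of $Q\setminus L$ are irreducible and $\pi_1$-injective in $\R^3\setminus L$. Choose a small box $Q'$ in the domain of $e$, so that $e(Q')\setminus L=e(Q'\setminus L)$, and a box $Q''\subset e(Q')$. Choose a disk system $V$ with $V\times0\subset Q'$ and $S:=e(V\times0)\subset Q''$. Then $S\cap L=C\times0$. A loop of $S\setminus L$ which dies in $\R^3\setminus L$ dies in $Q''\setminus L$, hence in $e(Q'\setminus L)$, hence in $S\setminus L$. So $S\setminus L$ is incompressible. We may take it to be piecewise linear [Mo].

Let $Q$ be any box. Choose a disk system $S_1$ of $S$ inside $\intr Q$. Then choose a disk system $U$, with $U\times0\subset\intr Q$, so fine that $S\cap(U\times\R)\subset\intr S_1$ and each component of $S_1$ contains points of $L$ from at least two columns $D\times\R$, where $D$ is a component of $U$. Put $S$ in general position with the walls $\partial D\times\R$.

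An innermost intersection circle which is trivial on a wall bounds disks in the wall and in $S_1\setminus L$. These bound a ball in $Q\setminus L$, across which the circle is removed. Every remaining circle is a core of a wall $\partial D\times\R$. Its linking numbers with the lines of $L$ show that the disk it bounds in $S_1$ meets $L$ exactly in $(C\cap D)\times0$. Thus circles on one wall are parallel in $S_1\setminus L$, and circles on different walls bound disjoint disks.

An annulus of $S_1$ between two circles of one wall is parallel to that wall in $Q\setminus L$, since incompressible surfaces of this kind in a product are horizontal or boundary parallel [Wa, \S3]. The region of parallelism contains no pieces of $S$ except similar annuli, because every other piece meets $L$ or a second wall. So these annuli can be removed. After an isotopy with compact support in $\intr Q\setminus L$, the surface $S$ meets each column in a single disk, which lies in $Q$ and is bounded by a core of the wall.

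Repeat this with boxes $Q_i$ shrinking to $C\times0$, obtaining disk systems $U_i$. Take $Q_{i+1}$ in the interior of $Q_i\cap(U_i\times\R)$ and away from the supports of the earlier moves. Now $S$ meets each component $P\times\R$ of $(U_i\setminus\intr U_{i+1})\times\R$ in an incompressible surface with one boundary circle on each wall. Move these circles to height $0$. By [Wa, \S3] again, an isotopy relative to the boundary and supported in $Q_i$ then moves the surface to $P\times0$.

The moves are locally finite away from $C\times0$, and those at stage $i$ preserve the components of $Q_i$, whose diameters tend to zero. They therefore combine to give $\Psi$.
\end{proof}

\subsection{Locally tame solenoids as mapping tori}

\begin{prop}\label{prop:torus}
A solenoid $\Sigma\subset M$ is locally tame if and only if, for some orientation preserving homeomorphism $f$ of $\R^2$ extending the adding machine, a neighborhood of $\Sigma$ is homeomorphic to a neighborhood of $\Sigma_f$ in $T_f$ by a map taking $\Sigma$ to $\Sigma_f$.
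\end{prop}

\begin{proof}
Only necessity needs proof. Let $\sigma:C\times\R\to\Sigma$ be the covering map, with $\sigma(x,t+1)=\sigma(x+1,t)$. A {\it chart} over an interval $J$ is an orientation preserving embedding $j:V\times J\to M$, where $V$ is a neighborhood of $C$, such that $j=\sigma$ on $C\times J$ and $j^{-1}(\Sigma)=C\times J$.

Each $t$ lies in an open interval which has a chart. Indeed, use the coordinates of Definition \ref{defn:lt} about $\sigma(x,t)$. On a small set $A\times J$, with $A$ open and closed, $\sigma$ has the form $(a,s)\mapsto(\kappa(a),\tau(a,s))$. Here $\kappa$ is a homeomorphism onto an open and closed subset of $K$, and the functions $\tau(a,\cdot)$ are strictly monotone in a common direction. Extend $\kappa$ to the plane with the appropriate orientation. Extend $a\mapsto\tau(a,\cdot)$ by Dugundji's formula, whose convex combinations preserve monotonicity. This gives an embedding near $A\times J$. Finitely many disjoint sets $A$ cover $C$, and after shrinking, their embeddings form a chart.

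Choose $0=t_0<\dots<t_l=1$ and charts $j_i$ over open intervals containing $[t_{i-1},t_i]$. Apply Lemma \ref{lem:straight} to the transition map at each $t_i$; at $t_l$ we compare $j_l$ with $j_1$, using $\sigma(x,1)=\sigma(x+1,0)$. After the resulting changes, consecutive blocks $j_i(V\times[t_{i-1},t_i])$ have a common end near $\Sigma$. They lie on opposite sides of it, because the strands of $\Sigma$ cross it.

The ends are identified by germs of orientation preserving planar homeomorphisms. On $C$ these are the identity, except for the last, which is the adding machine. Extend the germs to $\R^2$ and let $f$ be their composite. We obtain a local homeomorphism from a neighborhood of $\Sigma_f$ to $M$. It is injective on $\Sigma_f$, and hence near $\Sigma_f$.
\end{proof}

\subsection{Locally tame solenoids which are not tame}

The invariant used below is the average linking number of [GST].

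\begin{prop}\label{prop:nontame}
Every solenoid has a locally tame embedding in $S^3$ which is not tame.
\end{prop}

\begin{proof}
Let $f$ be an orientation preserving homeomorphism of $D^2$ extending the adding machine. An isotopy from the identity to $f$ identifies $T_f$ with $D^2\times S^1\subset S^3$. Each $x\in C$ gives a strand $t\mapsto(L_x(t),t)$ in $D^2\times\R$. For $d\ne0$, let $\omega_f(d)$ be the mean number of turns of $L_d(t)-L_0(t)$ per unit time. By unique ergodicity, it is the Haar average over $x$ of the turning of $L_{x+d}-L_x$ during $[0,1]$.

Suppose that $\Sigma_f$ lies inside a solid torus $N\subset T_f$ of winding number $m$. We claim that
\begin{equation}\label{eq:omega}
\omega_f(d)=\omega_f(d')\quad\text{if } d-d'\in mC \text{ and } d\notin mC.
\end{equation}
The preimage of $N$ consists of $m$ simply connected tubes, and two strands share a tube exactly when their labels agree modulo $mC$. So $\arg(v-L_0(t))$ has a continuous branch on the tube containing $L_d$ and $L_{d'}$. At times divisible by $m$, these two strands are joined in the tube by paths along which the argument varies by a bounded amount. This proves (\ref{eq:omega}).

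Start with a map $f_0$ which factors through nested disks $U_n$, whose components meet $C$ in the cosets of $W_nC$. Choose pairwise disjoint components $D_n\subset U_n$, $n\ge1$, and points $x_n\in D_n\cap C$. In $D_n$ take a curve missing $U_{n+3}$ and enclosing just the two components of $U_{n+3}$ which contain $x_n$ and $x_n+W_n$. Let $\theta_n$ be a positive Dehn twist along it. Then $f=f_0\prod_n\theta_n$ is a homeomorphism extending the adding machine, so $\Sigma_f$ is locally tame.

The twist $\theta_j$ adds to $\omega(d)$ the amount $2/W_{j+3}$ if $d\equiv0$, the amount $1/W_{j+3}$ if $d\equiv\pm W_j$, and nothing otherwise, the congruences being modulo $W_{j+3}$. Compare $d=W_n$ with $d'=W_n+W_{n+1}$. By (\ref{eq:omega}), $\omega_{f_0}(d)=\omega_{f_0}(d')$. The twists with $j\le n-2$ contribute equally to both. Those with $j=n-1$ or $j>n$ contribute to neither. Finally $\theta_n$ contributes to $d$ alone. Hence $\omega_f(d)\ne\omega_f(d')$.

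If $\Sigma_f$ were tame, its deep defining tori would lie in $T_f$ and have unbounded winding numbers. Take one with $m>W_1$, and let $n\ge1$ be the largest index with $W_n\notin mC$. Then $d$ and $d'$ contradict (\ref{eq:omega}).
\end{proof}

\section{Commuting homeomorphisms of the plane}

For a finite set $E\subset\R^2$, put $E^+=E\cup\{\infty\}$. Two homeomorphisms are {\it isotopic rel $E$} if they are joined by a path of homeomorphisms which all agree on $E$. Curves are simple and closed. A curve is {\it $h$-invariant rel $E$} if it is isotopic in $\R^2\setminus E$ to its image under $h$. The phrase ``for large $E$'' means for all finite $E\subset C$ containing some fixed finite set.

\subsection{A tournament on the fixed point set}

\begin{lem}\label{lem:tour}
An orientation reversing homeomorphism $h$ of $\R^2$ determines, up to reversal, a relation $\prec$ on $\Fix(h)$ with the following properties.

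(1) For $x\ne y$, exactly one of $x\prec y$ and $y\prec x$ holds, and which one is locally constant in $(x,y)$.

(2) Up to reversal, $\prec$ is natural under conjugation, and its restriction to a finite set $E$ depends only on the isotopy class of $h$ rel $E$.

(3) If a disk $\Delta\subset\R^2$ is isotopic to $h(\Delta)$ rel $E$, then each point of $E\setminus\Delta$ has the same relation to all points of $E\cap\Delta$.
\end{lem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. The space of ordered pairs of distinct points has the double cover
$$\{(x,y,\zeta)\mid \zeta^2=(y-x)/|y-x|\}.$$
Choose a lift $\tilde h$ of $h\times h$. For distinct fixed points, write $x\prec y$ if $\tilde h$ fixes the two points over $(x,y)$.

Let $\tau(x,y,\zeta)=(y,x,i\zeta)$. When $h$ is complex conjugation, $\tilde h\tau$ and $\tau\tilde h$ differ by the deck transformation. Every orientation reversing $h$ is isotopic to complex conjugation, so the same holds in general. This gives (1). The other lift gives the reverse relation, and (2) follows. For (3), isotope $h$ rel $E$ so that $h(\Delta)=\Delta$. For $z\in E\setminus\Delta$, the preimage of $\{z\}\times\Delta$ consists of two disks, which $\tilde h$ either preserves or exchanges.
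\end{proof}

\begin{defn}\label{defn:adm}
Let $f,h$ be homeomorphisms of $\R^2$. Call $(C,f,h)$ {\it admissible} if

(a) $f$ preserves orientation and extends the adding machine of $C$;

(b) $h$ reverses orientation and fixes $C$ pointwise;

(c) $fh$ and $hf$ are isotopic rel every finite subset of $C$;

(d) $f$ preserves $\prec$ on $C$.
\end{defn}

\begin{rem}\label{rem:square}
Under (a)--(c), $f$ preserves or reverses $\prec$ on $C$. By continuity so does every translation of $C$, and we get a continuous homomorphism $C\to\Z/2$. If (d) holds, all translations preserve $\prec$. Otherwise $2C$ has index two and $(2C,f^2,h)$ is admissible.
\end{rem}

The rest of this section proves the following.

\begin{thm}\label{thm:plane}
If $(C,f,h)$ is admissible, then every open subgroup of $C$ has odd index, and $f$ is isotopic rel $C$ to a homeomorphism which factors through nested disks.
\end{thm}

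\subsection{Pseudo-Anosov sets}

Call a finite set $F\subset C$ {\it pseudo-Anosov} if $h$ is isotopic rel $F$ to a pseudo-Anosov map $\varphi_F$ of the sphere marked at $F^+$. Such a set has at least three points.

\begin{lem}\label{lem:exist}
Every nontrivial closed subgroup $K\subset C$ contains a pseudo-Anosov set.
\end{lem}

\begin{proof}
Suppose that $\prec$ is transitive on $K$. It is then a linear order with open rays, so by compactness it has a least element. This is impossible, as the order is translation invariant. Hence $K$ contains a triple $x\prec y\prec z\prec x$.

If $h$ is reducible on this triple, it preserves a curve enclosing two of the three points. The same is true if it is periodic, for then it is a reflection in a circle through the four marked points. Both cases contradict Lemma \ref{lem:tour}(3).
\end{proof}

\begin{lem}\label{lem:disks}
Let $F$ be pseudo-Anosov and $F\subset E\subset C$, with $E$ finite. There are disjoint disks in $S^2$ and a homeomorphism $\varphi_E$ isotopic to $h$ rel $E$ such that

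(1) the interiors of the disks cover $E^+$, and each disk contains at least one point of $E^+$ and at most one of $F^+$;

(2) $\varphi_E$ preserves each disk, and becomes pseudo-Anosov when the disks are collapsed to marked points.

\noindent Every curve which is $h$-invariant rel $E$ is isotopic into one of the disks, and the disks are unique up to isotopy rel $E$.
\end{lem}

\begin{proof}
Take a Nielsen--Thurston reducing system for $h$ rel $E$. Disjoint non-isotopic curves partition $E^+$ differently, and $h$ fixes $E^+$, so each reducing curve is invariant. It remains invariant rel $F$, and so bounds a disk with at most one point of $F^+$. Two such disks cannot cover $S^2$, so they are nested or disjoint. Take the maximal ones, together with small disks about the remaining points of $E^+$.

Their complement is a single piece. On it $h$ is not periodic, since it is not periodic rel $F$. So it is pseudo-Anosov there. An invariant curve cannot meet this piece essentially, which gives the last two assertions.
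\end{proof}

We call these the {\it $F$-disks of $E$}, and write $M_E$ for the closure of their complement. Two consequences will be used. Choosing one point of $E^+$ in each disk, including the points of $F^+$, gives $R^+$ for a pseudo-Anosov set $R\supset F$. Conversely, if $F\subset R\subset E$ and $R$ is pseudo-Anosov, then the $R$-disks of $E$ are its $F$-disks.

Next let $g$ be a power of $h$ and $E\subset C$ a finite set. Choose disjoint disks $B_x$ and smaller disks $B'_x$ about the points $x\in E$, with $g^{\pm1}(B'_x)\subset B_x$. For $t\in C$ near $0$, a {\it small translation} of $E$ is a homeomorphism $\iota_t$ supported in $\bigcup B'_x$ with $\iota_t(x)=x+t$ for $x\in E$. By the Alexander trick it is unique up to isotopy rel $E$. Also $g^{-1}\iota_t^{-1}g\iota_t$ fixes $E$ and is supported in $\bigcup B_x$, so
\begin{equation}\label{eq:iota}
\iota_t^{-1}g\,\iota_t \text{ is isotopic to $g$ rel $E$, with nothing moving outside } \textstyle\bigcup B_x.
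\end{equation}

\subsection{Threads of fixed point classes}

Let $k>0$ be even and $g=h^k$. For finite $E\subset C$ with $|E|\ge2$, a {\it class rel $E$} is a fixed point class of $g$ on $\R^2\setminus E$. This means a conjugacy class of lifts to the universal cover, and it may contain no fixed point. It is {\it peripheral} if its lifts preserve a cusp.

Fixed points close to a puncture are in peripheral classes. So the fixed points in a non-peripheral class form a compact set, also throughout an isotopy rel $E$. Such a class has an isotopy invariant index, and is {\it essential} if the index is nonzero. We use the following standard fact [JG], [Bo]. If $R$ is pseudo-Anosov, then each fixed point of the orientation preserving map $\varphi_R^k$ in $\R^2\setminus R$ is alone in its class, and this class is non-peripheral and essential.

Let $X(R,k)$ be the set of non-peripheral essential classes rel $R$ which are moved by $h$. They correspond to the points $z$ with $\varphi_R^k(z)=z\ne\varphi_R(z)$. None of them contains a point of $C$, because the class of a point of $C$ is fixed by $h$.

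A class rel $E'$ determines a class rel each $E\subset E'$. A {\it thread} is a compatible family $p=(p_E)$ of classes. By Definition \ref{defn:adm}(c), $f$ and $h$ act on threads, and their actions commute. Let $P(R,k)$ be the set of threads with $p_R\in X(R,k)$ and with $p_E$ essential for large $E$. This makes sense, since a class lying over $X(R,k)$ is not peripheral.

\begin{lem}\label{lem:thread}
Let $R$ be pseudo-Anosov.

(1) $P(R,k)$ is finite and maps onto $X(R,k)$. For $p\in P(R,k)$ and large $E$, the fixed points of $g$ in $p_E$ form a nonempty compact set $Y_p\subset\R^2\setminus C$ independent of $E$.

(2) Let $E\supset R$, and form $\varphi_E$ and $M_E$ from the $R$-disks. A class rel $E$ lying over $X(R,k)$ contains at most one fixed point of $\varphi_E^k$. Such a point lies in $\intr M_E$, and exists exactly when the class is essential.

(3) We have $hP(R,k)=P(R,k)$ and $fP(R,k)=P(R+1,k)$. For $t$ near $0$, $P(R+t,k)=P(R,k)$.
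\end{lem}

\begin{proof}
(1) The fixed points of $g$ in the classes of $X(R,k)$ form a compact set $Y$ disjoint from $C$. It splits into finitely many Nielsen classes of $g$ on $\R^2\setminus C$. Its partition into classes rel $E$ is coarser than this one and becomes finer as $E$ grows, so it stabilizes. The threads in $P(R,k)$ correspond to the parts of nonzero index. Additivity of the index gives at least one over each element of $X(R,k)$.

(2) Consider a fixed point in an $R$-disk. If the disk contains a point of $R^+$, its class rel $R$ is peripheral. If not, its class rel $R$ is that of a point of $E$ in the disk. Neither class belongs to $X(R,k)$. Fixed points in $\intr M_E$ have nonzero index. They are pairwise inequivalent rel a set with one point in each disk, and therefore rel $E$.

(3) The first two assertions hold by naturality. For the third, take the disks $B_x$ about $R$ so small that (\ref{eq:iota}) holds for both $h$ and $g$, and that fixed points of $g$ in $B_x\setminus C$ are peripheral rel $R$ and rel $R+t$. Then $\iota_t$ carries $X(R,k)$ to $X(R+t,k)$. Fixed points outside $\bigcup B_x$ do not move in the isotopy (\ref{eq:iota}). So the set $Y$ is the same for $R$ and $R+t$, and so are the threads.
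\end{proof}

By (3), every element of $P(R,k)$ has a finite orbit under $f$ and $h$. By (2), if $k$ divides $k'$, then raising lifts to the power $k'/k$ sends $P(R,k)$ into $P(R,k')$. This map commutes with the actions of $f$ and $h$.

\subsection{A bound on pseudo-Anosov sets}

This is the main step of the proof.

\begin{prop}\label{prop:bound}
The pseudo-Anosov sets containing a given pseudo-Anosov set $F$ have bounded cardinality.
\end{prop}

\begin{proof}
{\it Step 1. A return map which is trivial on $F$.}
Choose disks $B'_x\subset B_x$ for $h$ about the points of $F$, and an open subgroup $n_0C$ such that the small translations $\iota_t$ of $F$ are defined for all $t\in n_0C$. Take $\iota_0=\id$. By (\ref{eq:iota}), the sets $F+t$ are pseudo-Anosov.

For $E\supset F\cup(F+t)$, the $F$-disks and the $(F+t)$-disks of $E$ coincide. Indeed, for $E_0=F\cup(F+t)$ both families consist of the $B'_x$ and a disk about $\infty$. The boundary of an $F$-disk of $E$ is invariant rel $E_0$, so it is isotopic into one of these. Hence that $F$-disk contains at most one point of $(F+t)^+$, and the uniqueness in Lemma \ref{lem:disks} applies.

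Let $\Lambda$ be the group of pure orientation preserving mapping classes rel $F$ which commute with $h$. The centralizer of a pseudo-Anosov class is virtually cyclic [I], and pure orientation preserving mapping classes of a marked sphere have no torsion. So $\Lambda$ is infinite cyclic, and it contains $h^2$. The function
$$c(t)=[\iota_{t+n_0}^{-1}f^{n_0}\iota_t]\in\Lambda,\qquad t\in n_0C,$$
is locally constant, so it is periodic under some open subgroup $n_1C\subset n_0C$. Multiplying its values along the orbit of $0$ gives $[\iota_{mn_1}^{-1}f^{mn_1}]=\lambda^m$ for one $\lambda\in\Lambda$ and all $m\ge1$. Choose $a>0$ and $b$ with $\lambda^a=[h^{2b}]$. Put $n=an_1$ and $u=f^nh^{-2b}$. Then
\begin{equation}\label{eq:u}
u^m \text{ is isotopic to } \iota_{mn} \text{ rel } F\quad\text{for all } m\ge1.
\end{equation}

\medskip
{\it Step 2. The map $u$ permutes threads as a rotation does.}
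For even $k$, let $\mathcal P_k$ be the union of the sets $P(R+jn,k)$, over $j\in\Z$ and pseudo-Anosov $R\supset F$. It is a union of finite $u$-orbits. Let $P\subset\mathcal P_k$ be finite and $u$-invariant. We claim that the permutation of $P$ by $u$ is conjugate to the action of a finite order rotation of $\R^2$ on a finite invariant set.

Put $g=h^k$. For large $E$ the classes $p_E$, $p\in P$, are distinct. By Step 1 and Lemma \ref{lem:thread}(2), each contains exactly one fixed point $z_p(E)$ of $\varphi_E^k$, and all these points lie in the same surface $M_E$, the one given by the $F$-disks.

Let $g$ act on the space of injections $P\to\R^2\setminus E$, and consider its fixed point classes lying over $(p_E)_{p\in P}$. Since the $p_E$ are distinct and non-peripheral, the fixed configurations in these classes stay in a compact set during an isotopy rel $E$. Their indices are therefore isotopy invariant. For $\varphi_E^k$ there is just one such configuration, $Z(E)=(z_p(E))$, and its index is a product of nonzero numbers. So exactly one class over $(p_E)$ is essential.

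For $g$ itself, the fixed configurations in question form the compact set $\prod_pY_p$. Its partition into classes stabilizes as $E$ grows, as in Lemma \ref{lem:thread}(1). We can thus choose one configuration $Z=(z_p)$, fixed by $g$ and disjoint from $C$, which lies in the essential class for all large $E$.

Recall what it means for fixed configurations $Z,Z'$ of maps $g,g'$, isotopic rel $E$, to lie in corresponding classes. By isotopy extension, there is then a homeomorphism $\psi$, isotopic to the identity rel $E$, such that $\psi(Z)=Z'$ with labels and $\psi g\psi^{-1}$ is isotopic to $g'$ rel $E\cup Z'$. We apply this twice.

First compare $(g,Z)$ with $(\varphi_E^k,Z(E))$ for one large $E$. Let $R_0\supset F$ be a set of representatives of the $F$-disks of $E$, as after Lemma \ref{lem:disks}. Marking extra fixed points leaves a map pseudo-Anosov, so $g$ is pseudo-Anosov rel $R_0\cup Z$. Choose $m>0$ such that $u^m$ is the identity on $P$, and such that $R_0$ has a small translation $\iota$ by $mn$, for the map $g$. We require its disks to miss $Z$, and those about $F$ to lie in the $B'_x$ of Step 1.

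Second, take $E'$ containing $R_0+jn$ for $0\le j\le m$, with both $E'$ and $E'+n$ large. The configuration $p\mapsto u(z_{u^{-1}p})$ is fixed by $ugu^{-1}$ and lies in an essential class over $(p_{E'+n})$. By uniqueness this class corresponds to that of $Z$. Hence $u$ is isotopic rel $E'$ to a homeomorphism $v$ such that $v(z_p)=z_{up}$ and $vg$ is isotopic to $gv$ rel $E'\cup Z$.

Now $w=\iota^{-1}v^m$ preserves orientation, fixes $R_0\cup Z$ pointwise, and commutes with $g$ up to isotopy rel $R_0\cup Z$. Since $g$ is pseudo-Anosov there, $w^\alpha$ is isotopic to $g^\beta$ rel $R_0\cup Z$ for some $\alpha>0$ and $\beta$. By (\ref{eq:u}), $w$ is trivial rel $F$, whereas $g$ has infinite order rel $F$. So $\beta=0$. Being pure and of finite order, $w$ is trivial rel $R_0\cup Z$.

As $\iota$ is trivial rel $Z$, so is $v^m$. Thus $v$ is a periodic orientation preserving mapping class of $(\R^2,Z)$. By the theorems of Nielsen and Ker\'ekj\'art\'o it is represented by a conjugate of a rotation. This proves the claim.

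\medskip
{\it Step 3. One power of $u$ fixes all threads.}
Choose an even $k_0$ with $|X(F,k_0)|\ge2$, and threads $p_1,p_2\in P(F,k_0)$ over different classes. Choose $s>0$ such that $u^s$ fixes both. For any multiple $k$ of $k_0$, they give two distinct elements of $\mathcal P_k$ fixed by $u^s$. A rotation which fixes two points of $\R^2$ is the identity. By Step 2, therefore, $u^s$ fixes every element of $\mathcal P_k$. Put $N=sn$, and note that $N$ does not depend on $k$.

\medskip
{\it Step 4. Threads separate points.}
Let $p\in\mathcal P_k$, where $k_0$ divides $k$. For distinct $x,y\in C$, the class $p_{\{x,y\}}$ determines a lift of $h^k$ to the double cover of $S^2$ branched over $x$ and $y$. Put $\chi_p(x,y)=0$ if this lift fixes the points over $\infty$, and $\chi_p(x,y)=1$ if it exchanges them.

Join a point of $Y_p$ to $\infty$ by a path $\gamma$ missing $C$. The loop $\gamma\cdot h^k(\gamma)^{-1}$ has a mod 2 winding function $\eta$, defined up to a constant and locally constant on $C$, and $\chi_p(x,y)=\eta(x)+\eta(y)$. Since $u^sp=p$, we have $\chi_p(x+N,y+N)=\chi_p(x,y)$. So $\eta(x+N)+\eta(x)$ is constant and $\eta$ has period $2N$. Consequently $\chi_p(x,y)=0$ whenever $x-y$ lies in the closure $H$ of $2N\Z$.

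Let $R\supset F$ be pseudo-Anosov, and let $x\ne y$ be in $R$. Let $\Phi$ be the lift of $\varphi_R^{k_0}$ to the double cover branched over $x,y$ which exchanges the points over $\infty$. It is pseudo-Anosov, so the number of fixed points of $\Phi^j$ tends to infinity. For a large odd $j$, one of them lies over a point $z\notin R^+\cup\Fix(\varphi_R)$. Then $z$ represents an element of $X(R,jk_0)$, and a thread $p$ over it has $\chi_p(x,y)=1$. Hence $x-y\notin H$, and we conclude that $|R|\le[C:H]\le2N$.
\end{proof}

\subsection{Nested disks}

By Proposition \ref{prop:bound}, every pseudo-Anosov set lies in a maximal one. If $F$ is maximal, then for every finite $E\supset F$ each $F$-disk of $E$ contains exactly one point of $F^+$. In particular the pseudo-Anosov map on $M_E$ is always $\varphi_F$. By uniqueness, the $F$-disks of a larger set are also the $F$-disks of $E$. We must show that they can be chosen to avoid all of $C$ at once.

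Fix a family $\mathcal B$ of disks, any two nested or disjoint, which contains a neighborhood basis at each point of $C$ and whose boundaries form a pants decomposition of $\R^2\setminus C$.

\begin{lem}\label{lem:actual}
Let $F$ be a maximal pseudo-Anosov set. There are disjoint disks $\Delta_x$, $x\in F^+$, whose interiors cover $C$ and which are the $F$-disks of every finite $E$ with $F\subset E\subset C$.
\end{lem}

\begin{proof}
Say that a curve in $\R^2\setminus C$ {\it cuts} $M_E$ if it is not isotopic rel $E$ into an $F$-disk. If it cuts $M_E$, then it cuts $M_{E'}$ for every $E'\supset E$.

A pseudo-Anosov map has positive translation length on the curve graph [MM], and so on the arc and curve graph. Choose $J$ such that $\varphi_F^J$ moves every vertex of the latter a distance at least $3$. Given $z\in C$, take disks $B'\subset B$ of $\mathcal B$ about $z$, such that $B$ contains at most one point of $F$ and $B'\cup h^J(B')\subset\intr B$.

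Suppose that $\partial B'$ and $\partial B$ both cut some $M_E$, and let $\alpha$ and $\beta$ be essential arcs or curves in which they meet it. Then $\beta$ is disjoint from $\alpha$ and from $\varphi_F^J(\alpha)$, up to isotopy, contrary to the choice of $J$. So one of $\partial B$, $\partial B'$ cuts no $M_E$.

By compactness, $C$ is covered by disjoint disks $B_1,\dots,B_l\in\mathcal B$, each with at most one point of $F$, whose boundaries cut no $M_E$. Let $E_0\supset F$ have exactly one point in each $B_i$. For $E\supset E_0$, we can isotope the $F$-disks rel $E$ so that each $B_i$ lies inside one of them. Their boundaries then lie in $\R^2\setminus\bigcup B_i$, where isotopy classes of curves are determined by their classes rel $E_0$. So these classes do not depend on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Curves in $\R^2\setminus C$ which are isotopic rel every finite subset of $C$ are isotopic in $\R^2\setminus C$. To see this, take a disk system missing them and mark one point in each disk. The same applies to being disjoint up to isotopy.

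Give $\R^2\setminus C$ a complete hyperbolic metric with a cusp at $\infty$, in which the boundaries of the disks of $\mathcal B$ are geodesics of length one. Let $\mathcal D$ be the set of all disks $\Delta_x$, where $x\in F$ and $F$ is maximal, taken with geodesic boundary. Let $M(F)$ be the complement of the interiors of the $\Delta_x$, $x\in F^+$; if $\Delta_\infty$ misses $C$, we leave the cusp in $M(F)$.

Up to isotopy, $h$ preserves each member of $\mathcal D$, and $f$ permutes them. An invariant curve cuts no pseudo-Anosov piece, by Lemma \ref{lem:disks}. So the members of $\mathcal D$ are nested or disjoint, and two surfaces $M(F)$ either coincide or have disjoint interiors.

\medskip
{\it The disks give open subgroups.} For $\Delta\in\mathcal D$, the translates of the open and closed set $\Delta\cap C$ are nested or disjoint. They have equal Haar measure, so they are equal or disjoint. Thus $\Delta\cap C$ is a coset of an open subgroup $mC$. Nested members of $\mathcal D$ with the same trace on $C$ coincide, so $f$ permutes the $m$ corresponding disks cyclically, up to isotopy.

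These subgroups form a chain, because the disks containing $0$ do. Let $K$ be their intersection, with $K=C$ if $\mathcal D$ is empty. If $K\ne0$, Lemma \ref{lem:exist} gives a pseudo-Anosov set in $K$, which lies in a maximal one $F$. For a point $x$ of the smaller set, $\Delta_x$ contains $x+K=K$. But $\Delta_x$ contains only one point of $F$. Hence $K=0$.

We obtain disk systems $U_1\supset U_2\supset\cdots$, with $U_{i+1}\subset\intr U_i$, made of members of $\mathcal D$. The components of $U_i$ meet $C$ in the cosets of $m_iC$, and $\bigcap m_iC=0$.

\medskip
{\it The indices are odd.} By Lemma \ref{lem:tour}(3), $\prec$ is constant between any two different cosets of $m_iC$. If $m_i$ were even, translation by $m_i/2$ would exchange two cosets and preserve $\prec$, which is impossible. Every open subgroup contains some $m_iC$, so it has odd index.

\medskip
{\it The disks become small.} We first show that an essential arc $\alpha$ of $M(F)$ meets $\varphi_F(\alpha)$ or $\varphi_F^2(\alpha)$ essentially. Suppose not. Collapse the boundary components to punctures, all of which $\varphi_F$ fixes. The three arcs are pairwise disjoint and non-isotopic.

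If $\alpha$ is a loop, then $\alpha$ and $\varphi_F(\alpha)$ partition the other punctures in the same way. Being disjoint, they are isotopic, a contradiction. Otherwise the three arcs bound three bigons, each containing a puncture. The circles $\alpha\cup\varphi_F(\alpha)$ and $\varphi_F(\alpha)\cup\varphi_F^2(\alpha)$ then partition the punctures differently. This is also a contradiction, since $\varphi_F$ maps the first to the second.

Let $\delta$ be a simple closed geodesic. In every surface $M(F)$ whose boundary it crosses, $\delta$ crosses the geodesic representing $h(\delta)$ or $h^2(\delta)$. There are only finitely many such crossings. So $\delta$ crosses the boundaries of only finitely many members of $\mathcal D$.

Apply this to the boundary of a disk system $B$ taken from $\mathcal B$. For large $i$, $\partial U_i$ misses $\partial B$, and each coset of $m_iC$ is a proper subset of the trace on $C$ of one component of $B$. Thus $U_i\subset B$. It follows that $\bigcap U_i=C$ and that the diameters of the components of $U_i$ tend to zero.

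\medskip
Finally, isotope $f$ rel $C$ so that it preserves $U_1$. Once it preserves $U_1,\dots,U_i$, a further isotopy rel $C$ supported in $U_i$ makes it preserve $U_{i+1}$. Since the components of $U_i$ shrink to points, these isotopies and their inverses converge uniformly. The limit is an isotopy rel $C$ from $f$ to a homeomorphism which factors through the $U_i$.
\end{proof}

\section{Chirality of locally tame solenoids}

\subsection{Criterions}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a locally tame solenoid of type $(w_1,w_2,\dots)$ in an oriented 3-manifold $M$. Suppose that an orientation reversing embedding $r$ of a neighborhood of $\Sigma$ into $M$ fixes $\Sigma$ pointwise. Then $\Sigma$ is tame, and almost all $w_n$ are odd.
\end{thm}

\begin{proof}
By Proposition \ref{prop:torus}, we may assume that $\Sigma=\Sigma_f\subset T_f$. Apply Lemma \ref{lem:straight} to $r$ at the fiber $\R^2\times0$, and replace $r$ by $\Psi r$. Now $r$ preserves this fiber near $C$. It preserves the two sides, because it fixes $\Sigma$, so it reverses the orientation of the fiber. Extend its germ to an orientation reversing homeomorphism $h$ of $\R^2$ which fixes $C$ pointwise.

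Cut $T_f$ along the fiber. For a small disk system $V$, the map $r$ becomes an embedding $V\times[0,1]\to\R^2\times[0,1]$ fixing $C\times[0,1]$. It equals $h$ on the bottom and $f^{-1}hf$ on the top. Projection to $\R^2$ gives a homotopy $H_s:V\to\R^2$ from $h$ to $f^{-1}hf$. Since $r$ is injective, $H_s^{-1}(x)=\{x\}$ for all $x\in C$.

Let $E\subset C$ be a finite set lying in one component $B$ of $V$. The inclusion $B\setminus E\subset\R^2\setminus E$ is a homotopy equivalence. So $h$ and $f^{-1}hf$ are homotopic on $\R^2\setminus E$. Both reverse orientation and fix $E$, so they are isotopic rel $E$ [FM].

Choose an open subgroup $mC$ each of whose cosets lies in one component of $V$. For finite $E\subset mC$, the preceding paragraph applies to all the sets $E+j$. Hence $h$ commutes with $f^m$ up to isotopy rel $E$. By Remark \ref{rem:square}, after doubling $m$ if necessary, the triple $(mC,f^m,h)$ is admissible, with $m$ as the generator of $mC$.

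By Theorem \ref{thm:plane}, $W_n/m$ is odd for all large $n$. So almost all $w_n$ are odd.

The covering $T_{f^m}\to T_f$ maps the suspension of $mC$ homeomorphically onto $\Sigma$, and so is an embedding near it. By Theorem \ref{thm:plane}, $f^m$ is isotopic rel $mC$ to a map $f'$ which factors through nested disks $U_i$. The isotopy identifies $T_{f^m}$ with $T_{f'}$, preserving the suspension of $mC$. For large $i$, the suspension of $U_i$ is therefore identified with a neighborhood of $\Sigma$ in $M$. It is the mapping torus of the return map of $f'$ to one component of $U_i$, and this map factors through nested disks. So $\Sigma$ is tame.
\end{proof}

\begin{thm}\label{thm:parity}
For a solenoid $\Sigma$ of type $(w_1,w_2,\dots)$, the following are equivalent.

(1) $\Sigma$ has a strictly achiral locally tame embedding in $S^3$.

(2) $\Sigma$ has a strictly achiral tame embedding in $S^3$.

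(3) Almost all $w_n$ are odd.

\noindent Moreover, every embedding as in (1) is itself tame.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} gives (1) $\Rightarrow$ (3) and the last assertion. The implication (3) $\Rightarrow$ (2) is the construction in [JWZZ, Theorem 4.13], and (2) $\Rightarrow$ (1) is immediate.
\end{proof}

Thus the criterion of [JWZZ, Theorem 4.8], stated in terms of the braids of a defining sequence, describes all strictly achiral locally tame solenoids.

\subsection{Examples}

\begin{exam}
(1) If the 2-adic solenoid is a minimal set of a continuous flow on an oriented 3-manifold, then no orientation reversing homeomorphism fixes it pointwise. The homeomorphism is not assumed to respect the flow, and the solenoid is not assumed to be an intersection of solid tori.

(2) None of the solenoids constructed in Proposition \ref{prop:nontame} is strictly achiral, even when all $w_n$ are odd.
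\end{exam}

\begin{rem}
Local tameness is used to obtain the planar maps $f$ and $h$. We do not know whether the 2-adic solenoid has a strictly achiral embedding in $S^3$ at all. By Theorem \ref{thm:main}, such an embedding would have a point at which it is not locally tame.
\end{rem}

\begin{thebibliography}{JWZZ}

\bibitem[BS]{BS} H. Barge and J. J. S\'anchez-Gabites, Knots and solenoids that cannot be attractors of self-homeomorphisms of $\R^3$, arXiv:1806.11151.

\bibitem[Bin]{Bin} R. H. Bing, Locally tame sets are tame, Ann. of Math. 59 (1954), 145--158.

\bibitem[Bo]{Bo} P. Boyland, Topological methods in surface dynamics, Topology Appl. 58 (1994), 223--298.

\bibitem[BH]{BH} P. Boyland and T. Hall, Isotopy stable dynamics relative to compact invariant sets, Proc. London Math. Soc. 79 (1999), 673--693.

\bibitem[CO]{CO} W. C. Chewning and R. S. Owen, Local sections of flows on manifolds, Proc. Amer. Math. Soc. 49 (1975), 71--77.

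\bibitem[CH]{CH} A. Clark and J. Hunton, Knotting minimal sets, arXiv:2509.17133.

\bibitem[CMR]{CMR} G. R. Conner, M. H. Meilstrup and D. Repov\v s, The geometry and fundamental groups of solenoid complements, arXiv:1212.0128.

\bibitem[FM]{FM} B. Farb and D. Margalit, A Primer on Mapping Class Groups, Princeton Univ. Press, 2012.

\bibitem[GST]{GST} J.-M. Gambaudo, D. Sullivan and C. Tresser, Infinite cascades of braids and smooth dynamical systems, Topology 33 (1994), 85--94.

\bibitem[Hu]{Hu} X. Hui, On the fundamental groups of solenoid complements in $\mathbb S^3$, arXiv:2303.01442.

\bibitem[I]{I} N. V. Ivanov, Subgroups of Teichm\"uller Modular Groups, Amer. Math. Soc., 1992.

\bibitem[Ji]{Ji} B. Jiang, Lectures on Nielsen Fixed Point Theory, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem[JG]{JG} B. Jiang and J. Guo, Fixed points of surface diffeomorphisms, Pacific J. Math. 160 (1993), 67--89.

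\bibitem[JW]{JW} B. Jiang and S. Wang, Achirality and planarity, Commun. Contemp. Math. 2 (2000), 299--305.

\bibitem[JWZZ]{JWZZ} B. Jiang, S. Wang, H. Zheng and Q. Zhou, On tame embeddings of solenoids into 3-space, Fund. Math. 214 (2011), 57--75; arXiv:math/0611900.

\bibitem[JZ]{JZ} B. Jiang and H. Zheng, A trace formula for the forcing relation of braids, Topology 47 (2008), 51--70.

\bibitem[MM]{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. 138 (1999), 103--149.

\bibitem[Mo]{Mo} E. E. Moise, Geometric Topology in Dimensions 2 and 3, Springer, 1977.

\bibitem[P]{P} J. Pardon, The Hilbert--Smith conjecture for three-manifolds, J. Amer. Math. Soc. 26 (2013), 879--899.

\bibitem[Wa]{Wa} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\bibitem[Wh]{Wh} H. Whitney, Cross-sections of curves in 3-space, Duke Math. J. 4 (1938), 222--226.

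\end{thebibliography}

\end{document}
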